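\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{Looped cotangent algebra of symbols and the
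Kadomtsev--Petviashvili equation as an Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the bi-Hamiltonian Euler equation of Ovsienko and Roger to an
infinite-dimensional family, defined on a Lie algebra of pseudodifferential
symbols. One member of the family reduces to the classical
Kadomtsev--Petviashvili (KP) equation, and its hierarchy contains the KP
hierarchy. We also obtain KP from a geodesic flow on a Fr\'echet Lie group,
by restriction to a coadjoint orbit. Finally, we prove that a reduction is
unavoidable: on its own phase space, KP is not an Euler equation for any Lie
bracket and any inertia operator. This answers a question of Ratiu.
\end{abstract}

\section{Introduction and motivations}

The KdV equation is an Euler equation on the Virasoro group \cite{OK}.
T.~Ratiu asked whether the KP equation has a similar description. In
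response, Ovsienko and Roger \cite{OR} constructed the looped cotangent
Virasoro algebra and a bi-Hamiltonian Euler equation on its dual. The first
component of their system is the dispersionless equation
\begin{equation}\label{OREq}
g_t=g_x\,\p_x^{-1}g_y-g\,g_y+c_2\,\p_x^{-1}g_{yy}.
\end{equation}
They left open the case of KP itself, which is the subject of this paper. We
first fix the meaning of the terms.

\subsection{The KP equation on a torus}

We write the KP equation as
\begin{equation}\label{KP}
u_t=3\,uu_x+\alpha\,u_{xxx}+\beta\,\p_x^{-1}u_{yy},
\end{equation}
with constant $\alpha,\beta$. The unknown belongs to the space $\cA$ of smooth
functions on a torus $\bbT=\bbR^2/\Lambda$. Functions and constants are
complex, except in Section~\ref{GrSec}, and $\int$ denotes the mean over
$\bbT$.

Write $u=\sum u_k\,e^{i(k_1x+k_2y)}$, where $k$ runs over the dual lattice
$\Lambda^*$. Let $\Pi$ be the projection onto the modes with $k_1=0$, and put
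$\cA_0=\ker\Pi$. We always assume that, for some $C,\nu>0$,
$$
|k_1|\geq C\,|k|^{-\nu}\qquad\text{for all }k\in\Lambda^*\text{ with }k_1\neq0.
$$
Then $\p_x$ is invertible on $\cA_0$, and we extend $\p_x^{-1}$ by zero on
$\Pi\cA$. The standard torus $S^1\times S^1$ satisfies the assumption. We
call $\bbT$ \textit{Diophantine} if, in addition, $k_1\neq0$ for all $k\neq0$,
so that $\Pi=\int$. Almost every lattice gives a Diophantine torus.

\subsection{Euler equations and central charges}

Consider a Lie algebra with a central extension given by 2-cocycles $\mu_i$.
Once the central charges $c_i$ are fixed, the Lie--Poisson bracket on its
regular dual is
\begin{equation}\label{LP}
\{F,G\}(m)=\la m,[dF,dG]\ra+\sum_i c_i\,\mu_i(dF,dG).
\end{equation}
Our sign convention for Hamilton's equations is $F_t=\{F,H\}$, that is,
$m_t=\widehat{\ad}{}^*_{dH}m$. This is an \textit{Euler equation} if
$H=\frac12\la m,Jm\ra$ is a quadratic form. When $J$ is bijective, its inverse
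is the \textit{inertia operator}.

A point $a$ of the dual space defines a constant bracket
$\{F,G\}_0=\la a,[dF,dG]\ra$. It is compatible with \eqref{LP}, since
$\{\,,\,\}-\lambda\{\,,\,\}_0$ is a translate of $\{\,,\,\}$. A vector field is
\textit{bi-Hamiltonian} \cite{Mag} if it is Hamiltonian for both brackets.

\subsection{The main results}

We replace the vector fields used in \cite{OR} by pseudodifferential symbols.
This gives a Lie algebra $\widehat\fw$ with two central charges. Our results
are as follows.

\begin{itemize}
\item
On $\widehat\fw^*$ there is a family of bi-Hamiltonian systems, parametrized
by two arbitrary symbols $b,s$ with constant coefficients, with a common
infinite hierarchy of integrals in involution (Theorem~\ref{BiHam}). The case
$b=s=0$ gives the main theorem of \cite{OR}. The case $b=\p^2$,
$s=\frac43\p$ gives \textit{exactly} the KP equation, for any
$\alpha\beta\neq0$, on the invariant space of Sturm--Liouville operators
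(Theorem~\ref{KPThm}). All the higher KP flows and integrals come from the
same hierarchy (Theorem~\ref{HierThm}).

\item
For all real $\alpha,\beta$, the KP equation is the restriction to one
coadjoint orbit of the Euler equation of a right-invariant pseudo-Riemannian
metric on a Fr\'echet Lie group (Theorem~\ref{GrThm}).

\item
If $\beta\neq0$, no Lie bracket, central extension and quadratic Hamiltonian
on the space of functions $u$ alone produce \eqref{KP} (Theorem~\ref{NoGo}).
\end{itemize}

The answer to Ratiu's question, for periodic functions, is therefore positive
if one may restrict the Euler equation to a coadjoint orbit, and negative if
one asks that KP be the whole Euler equation.

Let us specify the scope of these statements. The Hamiltonians of
Theorem~\ref{BiHam} are quadratic on every Diophantine torus. On the standard
torus they contain an explicit cubic term involving the $x$-average. This
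term does not affect the KP reduction, and a correction is already needed for
\eqref{OREq}; see Remark~\ref{ZeroRmk}. The first two results use different
Lie algebras. We do not claim that $\widehat\fw$ has a Lie group, or that the
geodesic flow of Theorem~\ref{GrThm} is integrable away from the KP orbit.

\subsection{Historical overview}

The closest continuations of \cite{OR} are due to Ovsienko \cite{Ov}, who
changed the constant bracket, and to Sergyeyev and Szablikowski \cite{SS}, who
obtained bi-Hamiltonian hierarchies with any number of fields. Both papers
work with vector fields and lead to equations of the universal hierarchy and
its extensions, rather than to KP.

Reyman and Semenov-Tian-Shansky \cite{RS} used loops in the algebra of symbols
to describe the Hamiltonian structure of KP. The usual Hamiltonian of KP is,
however, cubic. The known bi-Hamiltonian descriptions either regard $y$ as a
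time \cite{Di} or use operator-valued fields \cite{DF}. To our knowledge, none
of them is an Euler equation in two space variables.

Several ideas below are borrowed. Our Hamiltonians are modelled on the tops of
Manakov \cite{Man} and Mishchenko--Fomenko \cite{MF}, and the hierarchy is
constructed by Drinfeld--Sokolov dressing \cite{DS}. It is known that KP has a
Lax pair that is linear in a spectral parameter and has operator coefficients
\cite{ACT,DM1}. In particular, the pair of operators $\p_x$, $\p_y+\p_x^2$
behind our inertia operator appears in the bidifferential calculus of Dimakis
and M\"uller-Hoissen \cite{DM2}. What we add is the quadratic Hamiltonian and
the Poisson pair, in a family containing both \eqref{OREq} and \eqref{KP}.

Section~\ref{GrSec} is an application of the classical Sugawara construction.
Euler equations on similar groups in one space variable were studied in
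\cite{Gu}. Theorem~\ref{NoGo} may be compared with the obstruction to
recursion operators found by Zakharov and Konopelchenko \cite{ZK}, and with
the non-existence of inertia operators for the Degasperis--Procesi equation
(see \cite{EK}). In the latter problem the Lie algebra is prescribed, whereas
here it is unknown. Our proof uses the parametrization of KP resonances
familiar from the work of Zakharov and Schulman \cite{ZS}.

\section{The cotangent algebra of symbols and its coadjoint representation}

In this section we define $\widehat\fw$, relate it to the algebra of
\cite{OR}, and describe the Poisson pair on its dual.

\subsection{Reminder: the looped cotangent Virasoro algebra}

The Lie algebra $\widetilde\fg=\cA\oplus\cA$ has the commutator
$$
[(f,u),(g,v)]=(fg_x-f_xg,\ fv_x+2f_xv-gu_x-2g_xu)
$$
and the invariant form $\la(f,u),(g,v)\ra=\int(fv+gu)$. The looped cotangent
Virasoro algebra $\widehat\fg$ is its central extension by the cocycles
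$\la\,\cdot\,,S_i\,\cdot\,\ra$, where $S_1(f,u)=(0,f_{xxx})$ and $S_2=\p_y$.
Theorem~5.5 of \cite{OR} states that
\begin{equation}\label{ORHam}
H_{\rm OR}(g,v)=\int g\Big(\p_x^{-1}v_y-\frac12\,\p_x^{-1}g_y
+\frac{c_1}{2c_2}\,g_{xx}\Big)
\end{equation}
generates a bi-Hamiltonian field. There $\p_x^{-1}$ is treated as a formal
two-sided inverse of $\p_x$.

\subsection{The Lie algebra $\widehat\fw$}

Let $\Psi$ be the associative algebra of formal symbols
$\sum_{j\leq n}f_j\,\p^j$, $f_j\in\cA$, with the product determined by
$\p^n f=\sum_{j\geq0}\binom nj(\p_x^jf)\,\p^{n-j}$. The operators $\p_x$,
$\p_y$, $\p_x^{-1}$ and $\Pi$ act on symbols coefficientwise. We denote the
coefficient of $\p^{-1}$ by $\res$.

We use two classical facts. First, $\int\res$ is a trace on $\Psi$, and the
associated bilinear form is non-degenerate \cite{Ad}. Second, the formula
$$
[\log\p,\,f\p^n]=\sum_{j\geq1}\frac{(-1)^{j-1}}{j}\,(\p_x^jf)\,\p^{n-j}
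$$
defines a derivation of $\Psi$ \cite{KK}.

Set $\fw=\Psi\oplus\ve\Psi$, where $\ve$ is central and $\ve^2=0$, and put
$$
\tau(X+\ve Y)=\int\res Y,\qquad \la\xi,\eta\ra=\tau(\xi\eta).
$$
As a Lie algebra, $\fw$ is the cotangent algebra $\Psi\ltimes\Psi^*$. We
identify it with its regular dual. The derivations
$$
D_1=-6\,\ve\,[\log\p,\,\cdot\,],\qquad D_2=\p_y
$$
satisfy $\tau\circ D_i=0$. They are therefore skew-symmetric, and
$\mu_i(\xi,\eta)=\la\xi,D_i\eta\ra$ are 2-cocycles. We denote by $\widehat\fw$
the corresponding central extension. It contains $\widehat\fg$ as a
subquotient.

\begin{prop}\label{SubQ}
The space $\fs=\cA\,\p\oplus\ve\Psi$ is a Lie subalgebra of $\fw$, stable under
$D_1$ and $D_2$. The map
$$
\pi:\fs\to\widetilde\fg,\qquad \pi(g\p+\ve V)=\big(g,\ \res(\p\circ V)\big)
$$
is a surjective homomorphism that preserves the bilinear forms, and
$\pi D_i=S_i\pi$.
\end{prop}

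\begin{proof}
The first assertion is clear. Put $v=\res(\p\circ V)$. Then
$\la g\p,\ve V\ra=\int gv$, so the forms agree, and
$$
\la g\p,[f\p,\ve V]\ra=\la[g\p,f\p],\ve V\ra=\int g\,(fv_x+2f_xv),
$$
so $\pi$ is a homomorphism. It is onto because $\pi(\ve v\p^{-2})=(0,v)$.
Finally, $\pi$ commutes with $\p_y$, and
$\res(\p\circ[\log\p,f\p])=(-\frac12+\frac13)f_{xxx}=-\frac16f_{xxx}$.
\end{proof}

\subsection{The coadjoint action and the Poisson pair}

Fix $c_1,c_2,\kappa\in\bbC$ and set
$$
D=c_1D_1+c_2D_2,\qquad a=-\p+\kappa\,\ve\,\p^{-2}.
$$
We consider polynomial functionals that have a gradient in $\fw$. The two
brackets are $\{F,G\}=\la dF,P\,dG\ra$ and $\{F,G\}_0=\la dF,A\,dG\ra$, where
\begin{equation}\label{Pair}
P\,\xi=\widehat{\ad}{}^*_\xi\,m=D\xi+[\xi,m],\qquad A\,\xi=[\xi,a].
\end{equation}

The symbols independent of $x$ form a commutative algebra $\fh=\Pi\fw$. It
contains the algebra $\fc$ of symbols with constant coefficients, on which $D$
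vanishes. Let $\bar m\in\fc$ be the coefficientwise mean of $m$, and put
$$
m^\flat=\Pi m-\bar m.
$$
On a Diophantine torus, $\fh=\fc$ and $m^\flat=0$.

\begin{lem}\label{NLem}
The projections $\Pi$ and $m\mapsto\bar m$ are symmetric. There is a
skew-symmetric operator $N$ on $\fw$ such that $AN=NA=1-\Pi$ and
$N\Pi=\Pi N=0$. Both $\Pi$ and $N$ commute with $D$ and with left and right
multiplication by elements of $\fh$.
\end{lem}

\begin{proof}
The operator $D$ and the multiplications in question act on coefficients
through derivatives and products with functions independent of $x$. They thus
commute with $\Pi$. Since $\tau\Pi=\tau$, we get
$\la\Pi\xi,\eta\ra=\la\Pi\xi,\Pi\eta\ra$, so $\Pi$ is symmetric. The same
argument, with $\fc$ in place of $\fh$, applies to the mean.

We have $A=\p_x-\kappa\ve\ad_{\p^{-2}}$, and we take
$N=\p_x^{-1}+\kappa\ve\ad_{\p^{-2}}\p_x^{-2}$. The operator $A$ is
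skew-symmetric. Since $a\in\fc$, it commutes with $D$ and with multiplication
by $\fh$. Its inverse on $\ker\Pi$ inherits these properties.
\end{proof}

\section{Bi-Hamiltonian Euler equations on $\widehat\fw^*$}

In this section we construct the hierarchy, single out its Euler equations,
and compute two reductions.

\subsection{Casimir functions of the Poisson pencil}

Since $A$ is not surjective, the solvability of the Lenard--Magri recursion
requires a proof. We obtain all its terms at once by dressing.

\begin{lem}\label{Dress}
For every $m\in\fw$ there are unique series
$\Phi=1+\sum_{n\geq1}\Phi_n\lambda^{-n}$ and $h=\sum_{n\geq0}h_n\lambda^{-n}$,
with $\Pi\Phi_n=0$ for $n\geq1$ and $h_n\in\fh$, such that
\begin{equation}\label{DressEq}
\lambda\,A\Phi=D\Phi-m\,\Phi+\Phi\,h.
\end{equation}
Their coefficients are polynomial in $m$.
\end{lem}

\begin{proof}
With $\Phi_0=1$, the coefficient of $\lambda^{-n}$ reads
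$$
A\Phi_{n+1}=D\Phi_n-m\Phi_n+h_n+\sum_{j=1}^n\Phi_jh_{n-j}.
$$
By Lemma~\ref{NLem}, the right-hand side lies in $A\fw=\ker\Pi$ if and only if
$h_n=\Pi(m\Phi_n)$. Applying $N$ then gives $\Phi_{n+1}$.
\end{proof}

For $e\in\fc$ and $n\geq0$, define
$H_n^e(m)=\la e,h_n\ra=\la e,\bar h_n\ra$.

\begin{prop}\label{Lenard}
One has $\sum_n\lambda^{-n}\,dH^e_n=\Phi\,e\,\Phi^{-1}$ and
\begin{equation}\label{LenEq}
A\,dH_0^e=0,\qquad P\,dH_n^e=A\,dH_{n+1}^e.
\end{equation}
All the functionals $H_n^e$ are in involution for both brackets.
\end{prop}

\begin{proof}
Let symbols act by left multiplication, and consider the operators
$M=D-m+\lambda a$ and $M_0=D-h+\lambda a$. Equation \eqref{DressEq} says that
$M_0=\Phi^{-1}M\Phi$. A variation of $m$ thus gives
$$
\delta h=\Phi^{-1}\,\delta m\,\Phi-[M_0,\Phi^{-1}\delta\Phi].
$$
The derivation $[M_0,\,\cdot\,]$ is skew-symmetric and annihilates $e$. Hence
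$\la e,\delta h\ra=\la\Phi e\Phi^{-1},\delta m\ra$, which is the first claim.
Moreover, $(P-\lambda A)(\Phi e\Phi^{-1})=[M,\Phi e\Phi^{-1}]=0$, which is
\eqref{LenEq}. By \eqref{LenEq} and skew-symmetry,
$$
\{H_i^e,H_j^{e'}\}_0=\{H_{i+1}^e,H_{j-1}^{e'}\}_0=\dots
=\{H_{i+j}^e,H_0^{e'}\}_0=0,
$$
and $\{H_i^e,H_j^{e'}\}=\{H_i^e,H_{j+1}^{e'}\}_0=0$.
\end{proof}

\begin{lem}\label{First}
One has $h_0=\Pi m$ and
$$
H_1^e=\frac12\la m,N[e,m]\ra,\qquad
H_2^a=-\frac12\big\la m,N\big(Dm-[\Pi m,m]\big)\big\ra.
$$
\end{lem}

\begin{proof}
Put $Q=Nm$. The recursion gives $h_0=\Pi m$, $\Phi_1=-Q$ and
$h_1=-\Pi(mQ)$. Thus $H_1^e$ is a quadratic form, and its gradient is
$[\Phi_1,e]=N[e,m]$.

Next, let $D'=D-\ad_{h_0}$. Since $m=h_0+AQ$, we have
$$
\Phi_2=-N(DQ-mQ+Qh_0)=-N\big(D'Q-(AQ)\,Q\big).
$$
The operator $N$ is skew-symmetric and $N(am)=aQ$, so
$$
H_2^a=\tau(am\Phi_2)=\tau(aQ\,D'Q)-\tau\big(aQ\,(Qa-aQ)\,Q\big).
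$$
The last term vanishes by cyclicity of $\tau$. From $D'a=0$ and
$\tau(D'(aQ^2))=0$ we get $\tau((aQ+Qa)D'Q)=0$. Therefore
$H_2^a=-\frac12\la AQ,D'Q\ra$. It remains to note that $D'Q=ND'm$ is
orthogonal to $h_0=m-AQ$.
\end{proof}

\subsection{A family of bi-Hamiltonian Euler equations}

\begin{thm}\label{BiHam}
For all $c_1,c_2,\kappa\in\bbC$ and all $b,s\in\fc$, the Hamiltonian
\begin{equation}\label{Ham}
H_{b,s}(m)=\frac12\big\la m,\,N\big(Dm+[b-m^\flat,m]\big)\big\ra
+\frac12\la\bar m,s\,\bar m\ra
\end{equation}
generates a bi-Hamiltonian vector field on $\widehat\fw^*$. The functionals
$H_n^e$ are first integrals of this field, in involution for both brackets. If
$\bbT$ is Diophantine, then $H_{b,s}$ is a quadratic form, and the field is an
Euler equation.
\end{thm}

\begin{proof}
By Lemma~\ref{First},
$$
H_{b,s}=-\la a,\bar h_2\ra+\la b+\bar h_0,\bar h_1\ra
+\frac12\la\bar h_0,s\bar h_0\ra.
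$$
We claim that the second Hamiltonian is
$$
H'=-\la a,\bar h_3\ra+\la b+\bar h_0,\bar h_2\ra
+\frac12\la\bar h_1,\bar h_1\ra+\la s\bar h_0,\bar h_1\ra.
$$
Fix $m$, and let $\xi_n(e)$ be the value of $dH^e_n$ at $m$. The chain rule
gives
\begin{align*}
dH_{b,s}&=-\xi_2(a)+\xi_1(b+\bar h_0)+\xi_0(\bar h_1+s\bar h_0),\\
dH'&=-\xi_3(a)+\xi_2(b+\bar h_0)+\xi_1(\bar h_1+s\bar h_0)
+\xi_0(\bar h_2+s\bar h_1).
\end{align*}
Now \eqref{LenEq} yields $P\,dH_{b,s}=A\,dH'$. The first of these two formulas
and Proposition~\ref{Lenard} show that $H_{b,s}$ commutes with every $H_n^e$.
The last assertion holds because $m^\flat=0$ on a Diophantine torus.
\end{proof}

By Lemma~\ref{NLem}, the operator $N(D+\ad_\eta)$ is symmetric for every
$\eta\in\fh$. Differentiating \eqref{Ham}, we obtain the equation explicitly:
\begin{equation}\label{Euler}
m_t=D\Omega+[\Omega,m],\qquad
\Omega=N\big(Dm+[b-m^\flat,m]\big)+\frac12[m,Nm]^\flat+s\,\bar m.
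\end{equation}

\subsection{Reduction to the Ovsienko--Roger system}

The operations $A$, $N$, $\Pi$, $\flat$ and formula \eqref{Ham} with $b=s=0$
also make sense on $\widetilde\fg$, with $D=c_1S_1+c_2S_2$ and with
$\pi a=(-1,\kappa)$ in place of $a$. There one has
$$
A(g,v)=(g_x,\ v_x+2\kappa g_x),\qquad
N(g,v)=\big(\p_x^{-1}g,\ \p_x^{-1}(v-2\kappa g)\big).
$$

\begin{prop}\label{ORProp}
For $b=s=0$, the field \eqref{Euler} is tangent to $\fs$. It projects to the
Hamiltonian field of $H_{0,0}$ on $\widehat\fg^*$, which is bi-Hamiltonian.
For $\kappa=\frac12$ and $c_2\neq0$, the quadratic part of this Hamiltonian is
$c_2H_{\rm OR}$.
\end{prop}

\begin{proof}
All the operations in \eqref{Euler} preserve $\fs$ and commute with $\pi$.
This proves the tangency and identifies the projected field.

Let $m\in\fs$. Since $A\,dH'\in\fs$, we have $(1-\Pi)dH'\in\fs$. We show that
$H'$ can be replaced by a function that descends to $\widetilde\fg$. Put
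$H''(m)=H'(m)-H'(\Pi m)$. Then $A\,dH''=A\,dH'$, and
$$
H''(m)=\int_0^1\big\la m,\ NX\big(\Pi m+t(m-\Pi m)\big)\big\ra\,dt,
$$
where $X=A\,dH'$ is the field \eqref{Euler}. On $\fs$ this expression depends
only on $\pi m$. Its derivative along $\eta\in\fs\cap\ker\Pi$ is
$\la\eta,NX\ra=\la\pi\eta,N\pi X\ra$, and $\Pi\pi X=0$. Hence it is a
Hamiltonian of $\pi X$ for the constant bracket on $\widehat\fg^*$.

Finally, for $\pi m=(g,v)$,
$$
\frac12\la m,NDm\ra=\int g\Big(c_2\,\p_x^{-1}v_y-\kappa c_2\,\p_x^{-1}g_y
+\frac{c_1}2\,g_{xx}\Big).\qedhere
$$
\end{proof}

\begin{rmk}\label{ZeroRmk}
For $g\in\cA_0$, the first component of the projected equation is
$$
g_t=fg_x-f_xg+c_2f_y,\qquad f=c_2\,\p_x^{-1}g_y+(g^2)^\flat.
$$
Up to the factor $c_2$, this is \eqref{OREq}: the cubic term of \eqref{Ham}
only selects the constant of integration in the primitive of $g_y$. Without
this term we would have $\Pi g_t=-c_2\,\p_y\Pi(g^2)$. On the standard torus
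this is in general non-zero, whereas every field of the form $A\,dH'$ lies in
$\ker\Pi$.
\end{rmk}

\subsection{Reduction to the KP equation}

In the rest of this section we take $c_1=\kappa=0$ and write $c=c_2$. Thus
$D=c\,\p_y$ and $N=\p_x^{-1}$. Consider the affine space of Sturm--Liouville
operators
$$
\cK=\{\p^2+u\ |\ u\in\cA_0\}\subset\fw.
$$

\begin{thm}\label{KPThm}
Let $b=\p^2$ and $s=\frac43\,\p$. The bi-Hamiltonian field \eqref{Euler} is
tangent to $\cK$, and its restriction to $\cK$ is the KP equation
\begin{equation}\label{KPn}
u_t=2\,uu_x+\frac13\,u_{xxx}+c^2\,\p_x^{-1}u_{yy}.
\end{equation}
The quadratic part of $H_{b,s}$ generates the same field along $\cK$. If
$\bbT$ is Diophantine, then $H_{b,s}=\frac12\la m,Jm\ra$ with $J:\fw\to\fw$
bijective.
\end{thm}

\begin{proof}
For $m=\p^2+u\in\cK$ we have $\bar m=\p^2$ and $m^\flat=0$. Also
$[m,Nm]=2u\p+u_x$ lies in $\ker\Pi$. The cubic term therefore does not
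contribute to \eqref{Euler}, and
\begin{equation}\label{Om}
\Omega=\frac43\,\p^3+(2u\,\p+u_x)+c\,\p_x^{-1}u_y.
\end{equation}
Equation \eqref{KPn} is the sum of the four identities
\begin{align*}
D\Omega&=c\,(2u_y\p+u_{xy})+c^2\,\p_x^{-1}u_{yy},\\
[\tfrac43\p^3,m]&=4u_x\p^2+4u_{xx}\p+\tfrac43u_{xxx},\\
[2u\p+u_x,m]&=2uu_x-4u_x\p^2-4u_{xx}\p-u_{xxx},\\
[c\,\p_x^{-1}u_y,m]&=-c\,(2u_y\p+u_{xy}).
\end{align*}

On a Diophantine torus, $J$ preserves the decomposition
$\fw=\fc\oplus\ker\Pi$. On $\fc$ it is multiplication by the invertible symbol
$\frac43\p$. On $\ker\Pi$ it is
$\xi\mapsto2\,\xi\circ\p+\xi_x+c\,\p_x^{-1}\xi_y$. The first term is a
bijection that raises the order by one, and the other two do not raise the
order. Hence $J\xi=\eta$ has a unique solution, found by descending induction
on the order.
\end{proof}

Every equation \eqref{KP} with $\alpha\beta\neq0$ arises in this way. It
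suffices to take $c^2=\beta/(3\alpha)$, to write $m=\p^2+u/(2\alpha)$, and to
multiply the Hamiltonian by $3\alpha$.

\subsection{Integrability and the KP hierarchy}

Let us recall the dressing construction of the KP hierarchy, in the form where
$y$ is a space variable (cf.\ \cite{RS,Di}). For $u\in\cA_0$ there are unique
symbols $W=1+\sum_{k\geq1}w_k\p^{-k}$ and $\chi=\sum_{k\geq1}\chi_k\p^{-k}$,
with $w_k\in\cA_0$ and $\chi_k\in\Pi\cA$, such that
\begin{equation}\label{Sato}
(c\,\p_y-\p^2-u)\circ W=W\circ(c\,\p_y-\p^2-\chi).
\end{equation}
Indeed, with $w_0=1$, this is the recursion
$$
2\,\p_xw_{k+1}=(c\,\p_y-\p_x^2-u)\,w_k+\sum_{j=0}^{k-1}w_j\chi_{k-j},
$$
which forces $\chi_k=\Pi(uw_k)$. The KP integrals are $I_k=\int\chi_k$. Let
$B_n$ be the differential part of $W\p^nW^{-1}$. The $n$-th KP flow is
\begin{equation}\label{KPH}
u_{t_n}=c\,\p_yB_n+[B_n,\p^2+u]=2\,\p_x\res(W\p^nW^{-1}).
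\end{equation}
The second equality holds because $W\p^nW^{-1}$ commutes with
$c\,\p_y-\p^2-u$.

\begin{thm}\label{HierThm}
For every $n\geq1$, the bi-Hamiltonian field $P\,dG_n$, where
$$
G_n=\sum_{j=0}^n\binom nj\,2^{-j}\,H_j^{\p^{n-j}},
$$
is tangent to $\cK$ and restricts to the flow \eqref{KPH}. The restriction of
$H_n^{\ve\p^{-1}}$ to $\cK$ is $2^nI_n$.
\end{thm}

\begin{proof}
Define $\sigma:\Psi\to\Psi((\lambda^{-1}))$ by
$\sigma(f\p^j)=f\,(\p+\lambda/2)^j$, expanded in decreasing powers of
$\lambda$. The product of symbols is invariant under translation of $\p$, so
$\sigma$ is an algebra homomorphism. It commutes with $\p_y$ and $\Pi$. The
coefficient of $\lambda^0$ in $\sigma(X)$ is the differential part of $X$.

Apply $\sigma$ to \eqref{Sato}. Since
$\sigma(\p^2)=\p^2+\lambda\p+\lambda^2/4$ and $a=-\p$, the result is
\eqref{DressEq} for $m=\p^2+u$. By the uniqueness in Lemma~\ref{Dress},
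$$
\Phi=\sigma(W),\qquad h=\p^2+\sigma(\chi).
$$
It follows that
$$
\sigma(W\p^nW^{-1})=\sum_{j=0}^n\binom nj\Big(\frac\lambda2\Big)^j\,
\Phi\,\p^{n-j}\,\Phi^{-1}.
$$
Taking the coefficient of $\lambda^0$ and using Proposition~\ref{Lenard}, we
find $B_n=dG_n(m)$. This proves the first claim. For the second,
$\la\ve\p^{-1},h\ra$ is the mean of the coefficient of $\p^0$ in $h$, which
equals $\sum_k(2/\lambda)^kI_k$.
\end{proof}

\begin{exe}
The operator \eqref{Om} is $\frac43B_3$, and the restriction of
$H_2^{\ve\p^{-1}}$ to $\cK$ is $\int u^2$.
\end{exe}

\section{The KP equation on a coadjoint orbit of a Lie group}\label{GrSec}

The space $\cK$ is invariant, but it is not a coadjoint orbit. In this section
we give a second realization, in which the phase space of KP is an orbit of a
Lie group. All functions and constants are now real.

\subsection{The group and its coadjoint action}

Let $\Gamma$ be the set of maps $(x,y)\mapsto(x+f(x,y),y)$ with $f\in\cA$ and
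$f_x>-1$. These are diffeomorphisms of $\bbR^2$ commuting with $\Lambda$. They
form a Fr\'echet Lie group with the global chart $f$, the operations being
smooth as in $\mathrm{Diff}(\bbT)$. We order the product so that substitution
is a left action on $\cA$. This action preserves the form $\int\vp\psi_x$,
which is proportional to the integral of $\vp\,d\psi\wedge dy$. Thus $\Gamma$
acts by automorphisms on the Heisenberg group $\cA\times\bbR$ with the product
$$
(\vp,r)(\psi,r')=\Big(\vp+\psi,\ r+r'+\frac12\int\vp\psi_x\Big).
$$
Let $G$ be the semidirect product. Its Lie algebra has the commutator
$$
[(f,\vp,r),(g,\psi,r')]=\Big(fg_x-f_xg,\ f\psi_x-g\vp_x,\ \int\vp\psi_x\Big).
$$
We pair $(f,\vp,r)$ with a point $(v,u,z)$ of the regular dual by
$\int(fv+\vp u)+rz$. Integration by parts gives
\begin{equation}\label{HV}
\ad^*_{(f,\vp,r)}(v,u,z)=\big(fv_x+2f_xv+u\vp_x,\ (fu)_x+z\vp_x,\ 0\big).
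\end{equation}

\subsection{The geodesic flow}

\begin{thm}\label{GrThm}
For all $\alpha,\beta\in\bbR$, the quadratic form
$$
\int\Big(2f\vp+\alpha f_x^2-\beta\,(\p_x^{-1}f_y)^2\Big)+r^2
$$
defines a right-invariant pseudo-Riemannian metric on $G$, whose inertia
operator is a bijection onto the regular dual. The coadjoint orbit of
$(0,0,1)$ is
$$
\cO=\{(u^2/2,\,u,\,1)\ |\ u\in\cA_0\}.
$$
The restriction of the Euler equation to $\cO$ is the KP equation \eqref{KP}.
\end{thm}

\begin{proof}
The subgroup $\Gamma$ fixes $(0,0,1)$. By \eqref{HV}, the element
$\exp(0,\vp,r)$ sends this point to $(\vp_x^2/2,\vp_x,1)$. Since
$\p_x\cA=\cA_0$, the orbit is $\cO$.

Put $T=\alpha\,\p_x^2+\beta\,\p_x^{-2}\p_y^2$. The inertia operator is
$(f,\vp,r)\mapsto(\vp-Tf,f,r)$, with inverse $(v,u,z)\mapsto(u,v+Tu,z)$. At
$z=1$, the Euler equation is therefore
$$
v_t=2(uv)_x+u\,(Tu)_x,\qquad u_t=2uu_x+v_x+(Tu)_x.
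$$
In terms of $\rho=v-u^2/2$ it becomes
$$
\rho_t=u\rho_x+2u_x\rho,\qquad
u_t=3uu_x+\alpha\,u_{xxx}+\beta\,\p_x^{-1}u_{yy}+\rho_x,
$$
and $\rho=0$ on $\cO$.
\end{proof}

On $\cO$, the Lie--Poisson bracket is given by the Gardner operator $\p_x$,
and the kinetic energy is $\frac12\int(u^3+u\,Tu)$ up to a constant. The usual
cubic Hamiltonian of KP is thus the restriction of a quadratic one.

\section{The KP equation alone is not an Euler equation}

Both realizations above have auxiliary variables. In this section we prove
that one cannot do without them.

\subsection{Affine Poisson structures}

Let $S_0=\{k\in\Lambda^*\,|\,k_1\neq0\}$. Take any set $S=-S$ with
$S_0\subset S\subset\Lambda^*$, and let $E\subset\cA$ be the space of functions
with frequencies in $S$. This includes $\cA_0$, $\bbC\oplus\cA_0$ and $\cA$.
The KP vector field $X$ takes values in $\cA_0$, so it is tangent to $E$.

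\begin{defi}
An \textit{affine Poisson structure} on $E$ is a Poisson bracket
$$
\{F,G\}(u)=\int dF\cdot\big(P_0\,dG+P_1(u,dG)\big),
$$
where $P_0:E\to E$ is linear, $P_1:E\times E\to E$ is bilinear, and both are
continuous.
\end{defi}

These are the brackets \eqref{LP} of Lie algebras modelled on $E$ whose
extended coadjoint action is continuous on the regular dual $E$. We assume
neither locality nor translation invariance.

\begin{thm}\label{NoGo}
Let $\beta\neq0$ and let $\alpha$ be arbitrary. There is no affine Poisson
structure on $E$ for which \eqref{KP} is generated by a Hamiltonian
$H=\frac12\int u\,Ju+\int ju$, where $J:E\to E$ is continuous and symmetric,
and $j\in E$.
\end{thm}

The real case follows by complexification. The condition on $\beta$ is sharp:
for $\beta=0$ and $E=\cA$, the Virasoro bracket
$\alpha\p_x^3+2u\p_x+u_x$ and $H=\frac12\int u^2$ give \eqref{KP}.

We work in Fourier coordinates, with $u_k=0$ for $k\notin S$. Then
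\begin{equation}\label{Four}
Xu_k=i\,\omega(k)\,u_k+\frac{3i}2\,k_1\sum_{p+q=k}u_pu_q,\qquad
\omega(k)=-\alpha k_1^3+\beta\,\frac{k_2^2}{k_1},
\end{equation}
where $\omega(k)=0$ if $k_1=0$. All identities will be evaluated on
trigonometric polynomials. \textit{Generic} means outside the zero set of some
non-zero polynomial. A rational identity that holds at generic lattice points
holds identically, since a lattice is Zariski dense.

\subsection{Quadratic first integrals}

\begin{lem}\label{Aff}
Let $\vp:S\to\bbC$ and $t\in\bbR$. Suppose that $\vp(p)+\vp(q)$ depends only on
$p+q$ whenever $p_1+q_1\neq t$. Then $\vp$ is the restriction of an affine
function.
\end{lem}

\begin{proof}
If $p,p+d\in S$, then $\vp(p+d)-\vp(p)=\vp(q+d)-\vp(q)$ for all generic $q$.
This difference therefore depends only on $d\in\Lambda^*$. Taking a generic
base point shows that it is additive in $d$.
\end{proof}

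\begin{prop}\label{Quad}
Let $\beta\neq0$, and let $H$ be as in Theorem~\ref{NoGo}. If $XH=0$, then
$$
H=\frac12\sum_{k\in S_0}\frac{\ell(k)}{k_1}\,u_ku_{-k}+Z(\Pi u),
$$
where $\ell$ is a linear form and $Z$ has degree at most two.
\end{prop}

\begin{proof}
Write $H=\frac12\sum J(k,l)\,u_ku_l+\sum j(k)\,u_k$. Fix $n\in\Lambda^*$. For
$r\in S$ put $\vp(r)=(n_1-r_1)J(n-r,r)$, understood as zero if $r_1=n_1$. The
cubic and quadratic parts of $XH=0$ give, for $p,q,r\in S$,
\begin{gather}
\vp(p)+\vp(q)+\vp(r)=0\qquad\text{if }p+q+r=n,\label{Cub}\\
(\omega(p)+\omega(q))\,J(p,q)+3\,(p_1+q_1)\,j(p+q)=0.\label{Qu}
\end{gather}
By \eqref{Cub} and Lemma~\ref{Aff}, $\vp$ extends to an affine function, and
$\vp(n/3)=0$. There are three cases.

If $n_1\neq0$, the symmetry of $J$ gives the polynomial identity
$r_1\vp(r)=(n_1-r_1)\vp(n-r)$. Thus $\vp$ is a constant multiple of $n_1-r_1$.
Since $\vp(n/3)=0$, we get $\vp=0$.

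If $n_1=0$ and $n_2\neq0$, then
$\omega(r)+\omega(n-r)=\beta n_2(2r_2-n_2)/r_1$ is generically non-zero. By
\eqref{Qu}, we again get $\vp=0$.

If $n=0$, then $\vp$ is linear, and we set $\ell=-\vp$.

Hence, for $k\in S_0$, we have $J(k,-k)=\ell(k)/k_1$ and $J(k,l)=0$ if
$l\neq-k$. Finally, \eqref{Qu} shows that $j$ vanishes on $S_0$.
\end{proof}

\subsection{The structure constants and the resonances}

\begin{proof}[Proof of Theorem~\ref{NoGo}]
Suppose that $XF=\{F,H\}$ for an affine Poisson structure. Then $XH=0$, so
Proposition~\ref{Quad} applies. Let $\theta(k)$ be the constant term of
$\{u_k,u_{-k}\}$, and let $\gamma(k,l)$ be the coefficient of $u_{k+l}$ in
$\{u_k,u_l\}$. We compute these coefficients and show that they violate the
Jacobi identity.

\medskip
\textit{Step 1: the cocycle.}
Let $Y$ be the Hamiltonian field of the linear part of $H$. It is linear,
because $Y(0)=X(0)=0$. The linear part of $H$ depends only on $\Pi u$, so it
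is a first integral of $X$, and $[X,Y]=0$. Let $\eta(k)$ be the coefficient of
$u_k$ in $Yu_k$. Applying $\p^2/\p u_p\p u_q$ to $XYu_{p+q}=YXu_{p+q}$ gives
$$
\eta(p+q)=\eta(p)+\eta(q)\qquad\text{for }p,q,p+q\in S_0.
$$
By Lemma~\ref{Aff}, $\eta$ is affine on $S_0$. For $u\in\cA_0$ we have
$$
Xu_k=\sum_{l\in S_0}\{u_k,u_l\}\,\frac{\ell(l)}{l_1}\,u_{-l}+Yu_k.
$$
The coefficient of $u_k$ gives $i\omega(k)=\theta(k)\ell(k)/k_1+\eta(k)$ on
$S_0$. Since $\omega$ is not affine, $\ell\neq0$. Thus $\theta(k)=k_1R(k)$ for
generic $k$, where
\begin{equation}\label{Rdef}
R=\frac{i\omega-\eta}{\ell}.
\end{equation}
This rational function is regular on $U=\{k\in\bbC^2\,|\,k_1\ell(k)\neq0\}$.
It is not constant, again because $\omega$ is not affine.

\medskip
\textit{Step 2: the commutator.}
The Jacobi identity implies $X\{u_k,u_l\}=\{Xu_k,u_l\}+\{u_k,Xu_l\}$. By
\eqref{Four}, this reads
\begin{multline*}
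X\{u_k,u_l\}=i\,(\omega(k)+\omega(l))\,\{u_k,u_l\}\\
+3i\sum_pu_p\big(k_1\{u_{k-p},u_l\}+l_1\{u_k,u_{l-p}\}\big).
\end{multline*}
Take $k,l,p$ generic and put $q=k+l-p$. The coefficients of $u_{k+l}$ and of
$u_pu_q$ give, respectively,
\begin{equation}\label{Inv1}
\big(\omega(k)+\omega(l)-\omega(k+l)\big)\,\gamma(k,l)
=3\,\big(k_1\theta(l)-l_1\theta(k)\big)
\end{equation}
and
\begin{multline}\label{Inv2}
(k_1+l_1)\,\gamma(k,l)=k_1\big(\gamma(k-p,l)+\gamma(k-q,l)\big)\\
+l_1\big(\gamma(k,l-p)+\gamma(k,l-q)\big).
\end{multline}
Choose $\zeta\in\bbC$ with $\beta\zeta^2=-3\alpha$, and put
$k^\pm=k_2/k_1\pm\zeta k_1$. Then
\begin{align*}
\omega(k)+\omega(l)-\omega(k+l)
&=\frac{k_1l_1}{k_1+l_1}\Big(3\alpha\,(k_1+l_1)^2
+\beta\Big(\frac{k_2}{k_1}-\frac{l_2}{l_1}\Big)^2\Big)\\
&=\frac{\beta\,k_1l_1}{k_1+l_1}\,(k^--l^+)(k^+-l^-).
\end{align*}
By \eqref{Inv1}, at generic lattice points,
\begin{equation}\label{Gam}
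\gamma(k,l)=\frac{3\,(k_1+l_1)\,\big(R(l)-R(k)\big)}
{\beta\,(k^--l^+)(k^+-l^-)}.
\end{equation}
From now on $\gamma$ denotes this rational function. It satisfies
\eqref{Inv2} identically in $(k,l,p)\in\bbC^6$.

\medskip
\textit{Step 3: the poles.}
Fix $(k,l)\in U\times U$. For generic $p\in\bbC^2$, the points $k-p$, $k-q$,
$l-p$, $l-q$ belong to $U$, and none of the denominators on the right of
\eqref{Inv2} vanishes. Indeed, each of these four points runs over $\bbC^2$ as
$p$ does, and the functions $k\mapsto k^\pm$ are not constant. With such a $p$
fixed, the right-hand side of \eqref{Inv2} is holomorphic near $(k,l)$. Hence
$(k_1+l_1)\gamma(k,l)$ extends holomorphically to $U\times U$. By \eqref{Gam},
\begin{equation}\label{Div}
(k_1+l_1)^2\,\big(R(l)-R(k)\big)=(k^--l^+)(k^+-l^-)\,F(k,l)
\end{equation}
with $F$ holomorphic on $U\times U$.

If $\alpha\neq0$, then $(k^+,k^-)$ are birational coordinates on $\bbC^2$, with
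$k_1=(k^+-k^-)/(2\zeta)$. Express $R$ in these coordinates, and take
$k=(z_1,z_2)$ and $l=(z_2,z_3)$ with $z_1,z_2,z_3$ generic. Then $k^-=l^+$ and
$k_1+l_1\neq0$, so \eqref{Div} gives $R(z_1,z_2)=R(z_2,z_3)$. Thus $R$ depends
on neither of its arguments.

If $\alpha=0$, then $k^+=k^-$, and the right-hand side of \eqref{Div} vanishes
to second order on the diagonal $l=k$. Differentiating in $l$ at $l=k$ gives
$dR=0$ on $U$.

In both cases $R$ is constant. This contradicts Step~1.
\end{proof}

\end{document}
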